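# Kinetic undercooling as a change of initial data: a short proof of the Baker–Shkolnikov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Shkolnikov proved that the supercooled Stefan problem with kinetic undercooling $\varepsilon$ has a unique free boundary, and that this boundary increases to the probabilistic solution of the supercooled Stefan problem as $\varepsilon\downarrow0$. We give a short, self-contained proof. The substitution $u=v+(\varepsilon/\alpha)v_x$ turns the problem with undercooling into the problem without it, with the same free boundary and different initial data. One contraction estimate, global in time, then handles all $\varepsilon\ge0$. The proof also gives the optimal rate $O(\varepsilon)$, uniformly on $[0,\infty)$.

## 1. Introduction

### The theorem

Fix $\alpha>0$ and a probability density $f$ on $[0,\infty)$ such that
$$\theta:=2\|f\|_\infty/\alpha<1 .$$
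Let $\rho\in C_c^\infty((0,\infty))$ be a probability density, and put $f_\varepsilon=f*\rho_\varepsilon$, where $\rho_\varepsilon=\rho(\cdot/\varepsilon)/\varepsilon$. The problem with kinetic undercooling $\varepsilon>0$ is
$$
\begin{cases}
u_t=\tfrac12u_{xx} & \text{for } x>\Lambda(t),\\
u=\varepsilon\Lambda',\quad u_x=(\alpha-2u)\Lambda' & \text{at } x=\Lambda(t),\\
u(0,\cdot)=f_\varepsilon,\quad \Lambda(0)=0 .
\end{cases}\tag{1}
$$

We use the solution class of [BS]. Let $\mathcal W$ be the space of functions $p$ with $p,p_t,p_x,p_{xx}\in L^2((0,T)\times(0,\infty))$ for every $T$. A *solution* of (1) is a pair $(u,\Lambda)$ such that $\Lambda$ is locally Lipschitz on $[0,\infty)$, the function $u(t,x+\Lambda(t))$ belongs to $\mathcal W$, and the equations hold almost everywhere.

For the limit problem, let $X$ have density $f$ and let $B$ be an independent Brownian motion. One seeks a nondecreasing right-continuous $\Lambda:[0,\infty)\to[0,\infty)$ with
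$$
\alpha\Lambda(t)=2\,\mathbb P(\tau\le t),\qquad \tau=\inf\{s\ge0:\ X+B_s-\Lambda(s)\le0\}. \tag{2}
$$

**Theorem.**

**(a)** For every $\varepsilon>0$, problem (1) has exactly one solution $(u_\varepsilon,\Lambda_\varepsilon)$, and
$$0\le\Lambda_\varepsilon'\le\|f_\varepsilon\|_\infty/\varepsilon .$$
The solution is classical: $\Lambda_\varepsilon\in C^1$, $u_\varepsilon$ is smooth in the interior, and $u_\varepsilon,\partial_xu_\varepsilon$ are continuous up to the boundary.

**(b)** Problem (2) has exactly one solution $\Lambda_0$, and it is continuous.

**(c)** For $0\le\eta\le\varepsilon$ and all $t\ge0$,
$$
0\le\Lambda_\eta(t)-\Lambda_\varepsilon(t)\le\frac{\theta}{1-\theta}\Big(\frac1\alpha+\int_0^\infty y\rho(y)\,dy\Big)(\varepsilon-\eta).
$$
In particular, $\Lambda_\varepsilon$ increases to $\Lambda_0$ as $\varepsilon\downarrow0$, uniformly on $[0,\infty)$.

### Previous work

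Baker and Shkolnikov [BS, Theorem 1.2] proved existence and uniqueness of a free boundary with $\|\Lambda_\varepsilon'\|_\infty\le\|f_\varepsilon\|_\infty/\varepsilon$, and its monotone, locally uniform convergence to $\Lambda_0$. Most of their proof, [BS, §§2–4], concerns (1) at fixed $\varepsilon$. It uses Sobolev theory for a time-dependent Robin problem and its adjoint, a Feynman–Kac formula for reflected Brownian motion, spatial regularity of local time, gradient bounds for a Green's function, and a short-time contraction. Monotonicity follows by a double induction. The limit is identified by a sample-path argument and a uniqueness theorem of Ledger and Søjmark [LS, Theorem 2.2], who compare running suprema to prove uniqueness for (2).

Hambly and Meier [HM, §2] simplified the probabilistic side. They observed that elastic killing is the same as absorption after an independent exponential variable is added to the starting point. This leads to convergence, without a rate, in a setting that also allows jumps; see [HM, Proposition 5.1] and the corrected and more general proof of Baker [B].

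In [HM, §3] the equations (1) are derived from the elastic model by Itô's formula and integration by parts. That section does not prove the regularity needed for (1), the bound on $\Lambda_\varepsilon'$, or the converse statement that every solution of (1) comes from the elastic model. The shortest previous route to the full theorem that I know therefore still passes through [BS, §§2–4].

### What is new

The main contribution is a replacement for that part of the proof. It rests on two observations.

1. The two boundary conditions in (1) combine into a single distributional equation, which is $1+(\varepsilon/\alpha)\partial_x$ applied to the equation of the ordinary Stefan problem (§4). So only a Dirichlet problem needs to be solved.
2. The exponential variable can be realized as a supremum over the negative times of a two-sided Brownian motion. The bound on $\Lambda_\varepsilon'$ then follows by time reversal (§3).

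The proof needs no Robin theory, reflected process, local time, change of measure, Green's function estimate, continuation in time, or separate identification of the limit. The rate in (c), its uniformity in time, and uniqueness without an assumed bound on $\Lambda'$ come as by-products.

Section 2 combines the exponential shift of [HM] with the comparison argument of [LS]. We prove what we need and use no result from [BS], [LS], [HM] or [B]. Our substitution has precedents. First-order substitutions relating Robin and Dirichlet conditions on a fixed half-line are classical [CJ]. Also, the derivative $v_x$ of a Stefan solution is known to solve a cell polarization model [CMV], [LS, §1.2].

### Standard facts

We use Banach's fixed point theorem, Gronwall's lemma, Itô's formula, and the following textbook facts. Here $H^j=H^j(0,\infty)$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

**(F1)** If $\beta$ is a Brownian motion and $c>0$, then $\sup_{r\ge0}(\beta_r-cr)$ is exponential with rate $2c$ [KS, §3.5].

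**(F2)** A distributional solution of the heat equation on an open set is smooth.

**(F3)** $\mathcal W\subset C([0,\infty);H^1)$ [LM, Chapter 1, Theorem 3.1], and $\|w\|_\infty^2\le2\|w\|\|w'\|$ for $w\in H^1$.

**(F4)** For $w\in H^1_0$ and $\phi\in L^2_{\rm loc}([0,\infty);L^2)$, there is $z\in\mathcal W$ with $z_t-\frac12z_{xx}=\phi$, $z(\cdot,0)=0$ and $z(0,\cdot)=w$. Every $z\in\mathcal W$ with $z(\cdot,0)=0$ satisfies
$$
\tfrac12\tfrac{d}{dt}\|z_x\|^2+\|z_t\|^2+\tfrac14\|z_{xx}\|^2=\|z_t-\tfrac12z_{xx}\|^2. \tag{3}
$$
(The solution is given by the Fourier sine transform. To obtain (3), expand the square and integrate by parts.)

## 2. One contraction

Let $\xi$ have density $\rho$ and let $\mathbf e$ be a standard exponential variable, with $X,\xi,\mathbf e,B$ independent. Put $Y=\xi+\mathbf e/\alpha$. For $\varepsilon\ge0$ and a càdlàg function $\ell$ on $[0,\infty)$, define
$$
M_t(\ell)=\sup_{0\le s\le t}\big(\ell(s)-B_s\big),\qquad
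\Phi_\varepsilon\ell(t)=\frac2\alpha\,\mathbb P\big(X+\varepsilon Y\le M_t(\ell)\big).
$$
The function $\Phi_\varepsilon\ell$ is nondecreasing, with values in $[0,2/\alpha]$.

If $\Lambda$ is nondecreasing and right-continuous, then $\Lambda-B$ is upper semicontinuous, so $\{\tau\le t\}=\{X\le M_t(\Lambda)\}$. Hence the solutions of (2) are exactly the fixed points of $\Phi_0$.

Let $F$ be the distribution function of $X$, so that
$$\Phi_\varepsilon\ell(t)=\tfrac2\alpha\,\mathbb E F\big(M_t(\ell)-\varepsilon Y\big).$$
The function $F$ is nondecreasing and $\|f\|_\infty$-Lipschitz, and $Y\ge0$. Therefore, for bounded $\ell,\tilde\ell$ and any $\eta,\varepsilon\ge0$,
$$
\Phi_\eta\ell(t)-\Phi_\varepsilon\tilde\ell(t)\le\theta\Big(\|(\ell-\tilde\ell)^+\|_\infty+(\varepsilon-\eta)^+\,\mathbb EY\Big). \tag{4}
$$

By dominated convergence, $\Phi_\varepsilon$ maps $C_b([0,\infty))$ to itself. By (4) with $\eta=\varepsilon$, it is a contraction. From now on, $\Lambda_\varepsilon$ *denotes* its fixed point, the uniform limit of the iterates $\Phi_\varepsilon^n0$. Any càdlàg fixed point is bounded, so it equals $\Lambda_\varepsilon$ by (4). This proves (b).

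Taking $\ell=\Lambda_\eta$ and $\tilde\ell=\Lambda_\varepsilon$ in (4) gives
$$
\|(\Lambda_\eta-\Lambda_\varepsilon)^+\|_\infty\le\frac{\theta}{1-\theta}\,(\varepsilon-\eta)^+\,\mathbb EY\qquad\text{for all }\eta,\varepsilon\ge0 .
$$
This is the upper bound in (c). Exchanging $\eta$ and $\varepsilon$ gives the lower bound.

It remains to prove (a) with this $\Lambda_\varepsilon$ as the free boundary. Fix $\varepsilon>0$.

## 3. The speed bound

**Lemma 1.** The function $\Lambda_\varepsilon$ vanishes at $0$, is nondecreasing, and is Lipschitz with constant $K:=\|f_\varepsilon\|_\infty/\varepsilon$.

*Proof.* It suffices to show that $\Phi_\varepsilon\ell$ has these properties whenever $\ell$ does.

Let $c=\alpha/(2\varepsilon)$, so that $K\le c$. Extend $\ell$ by $\ell(s)=cs$ for $s<0$; it is then $c$-Lipschitz on $\mathbb R$. Extend $B$ to a two-sided Brownian motion, and set
$$N_t=\sup_{-\infty<s\le t}\big(\ell(s)-B_s\big)=\max\{N_0,M_t(\ell)\},\qquad t\ge0 .$$
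By (F1), $N_0$ has the law of $\varepsilon\mathbf e/\alpha$. It is independent of $M_t(\ell)$.

The variable $X+\varepsilon\xi$ has density $f_\varepsilon$. Its distribution function $F_\varepsilon$ vanishes on $(-\infty,0]$, so
$$
\Phi_\varepsilon\ell(t)=\tfrac2\alpha\,\mathbb EF_\varepsilon\big(M_t(\ell)-N_0\big)=\tfrac2\alpha\,\mathbb EF_\varepsilon(N_t-N_0).
$$
In particular, $\Phi_\varepsilon\ell(0)=0$.

For each $t$, the process $(B_t-B_{t-r})_{r\ge0}$ is a Brownian motion. Hence, with a fixed Brownian motion $\beta$,
$$
\mathbb EN_t=\mathbb E(N_t+B_t)=\mathbb E\sup_{r\ge0}\big(\ell(t-r)+\beta_r\big).
$$
The right side is $c$-Lipschitz in $t$, because $\ell$ is. Since $N$ is nondecreasing, for $s\le t$ we get
$$
0\le\Phi_\varepsilon\ell(t)-\Phi_\varepsilon\ell(s)\le\tfrac2\alpha\|f_\varepsilon\|_\infty\,\mathbb E(N_t-N_s)\le\tfrac2\alpha\|f_\varepsilon\|_\infty\,c\,(t-s)=K(t-s).\qquad\square
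$$

## 4. The change of unknown, and uniqueness

In this section $\Lambda$ is any locally Lipschitz function with $\Lambda(0)=0$, and $\Gamma=\{(t,x):t\ge0,\ x\ge\Lambda(t)\}$. Call a function *admissible* if it is continuous on $\Gamma$ and bounded on $\Gamma\cap\{t\le T\}$ for every $T$. Solutions of (1) are admissible by (F3).

We extend functions on $\Gamma$ by zero and regard them as distributions on $(0,\infty)\times\mathbb R$. Write
$$\mathcal H=\partial_t-\tfrac12\partial_{xx},\qquad D=1+\tfrac\varepsilon\alpha\,\partial_x .$$
For $a\in L^1_{\rm loc}([0,\infty))$, let $a\delta_\Lambda$ be the distribution $\psi\mapsto\int a(t)\psi(t,\Lambda(t))\,dt$.

Suppose that $u(t,x+\Lambda(t))$ belongs to $\mathcal W$ and that $u_t=\frac12u_{xx}$ inside $\Gamma$. For a test function $\psi$, integration by parts gives
$$
-\iint_\Gamma u\,(\psi_t+\tfrac12\psi_{xx})\,dx\,dt=\int\Big[-(\tfrac12u_x+\Lambda'u)\psi+\tfrac12u\psi_x\Big]_{x=\Lambda(t)}dt .
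$$
In other words, with boundary values on the right,
$$
\mathcal Hu=-(\tfrac12u_x+\Lambda'u)\,\delta_\Lambda-\tfrac12\,\partial_x(u\,\delta_\Lambda). \tag{5}
$$

A distribution $a_1\delta_\Lambda+\partial_x(a_2\delta_\Lambda)$ determines $a_1$ and $a_2$ almost everywhere: test it with functions equal to $\zeta(t)$, and then to $x\zeta(t)$, near the curve $x=\Lambda(t)$. The boundary conditions in (1) say that $\frac12u_x+\Lambda'u=\frac\alpha2\Lambda'$ and $u=\varepsilon\Lambda'$. By (5), they are therefore *equivalent* to
$$
\boxed{\ \mathcal Hu=-\tfrac\alpha2\,D(\Lambda'\delta_\Lambda).\ } \tag{6}
$$

Since $D$ commutes with $\mathcal H$, we look for $u$ in the form $Dv$. Let
$$k(x)=\tfrac\alpha\varepsilon\, e^{-\alpha x/\varepsilon}\,\mathbf 1_{\{x>0\}},\qquad g=k*f_\varepsilon .$$
Then $Dk=\delta_0$, so $Dg=f_\varepsilon$. Also $k$ is the density of $\varepsilon\mathbf e/\alpha$, so $g$ is the density of $X+\varepsilon Y$.

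**Lemma 2.** Let $v$ be admissible and vanish on the curve $x=\Lambda(t)$. Suppose that $v(0,\cdot)=g$ and $\mathcal Hv=-\frac\alpha2\,a\,\delta_\Lambda$, where $a\in L^1_{\rm loc}([0,\infty))$. Then
$$
v(t,x)=\mathbb E\big[g(x-B_t)\,\mathbf 1_{\{x-B_t>M_t(\Lambda)\}}\big]
\qquad\text{and}\qquad
\int_0^ta(s)\,ds=\Phi_\varepsilon\Lambda(t). \tag{7}
$$

*Proof.* Fix $t>0$. If $x\le\Lambda(t)$, both sides of the first formula vanish. Let $x>\Lambda(t)$, and consider the Brownian motion $\beta_r=B_{t-r}-B_t$, $0\le r\le t$.

By (F2) and Itô's formula, the process $v(t-r,x+\beta_r)$, stopped when $(t-r,x+\beta_r)$ reaches $\partial\Gamma$, is a bounded continuous martingale. Its final value is $g(x-B_t)$ if $x-B_t+B_s>\Lambda(s)$ for all $s\in[0,t]$, and is $0$ otherwise. This proves the first formula. Integrating it in $x$ gives
$$
\int v(t,x)\,dx=\mathbb P\big(X+\varepsilon Y>M_t(\Lambda)\big)=1-\tfrac\alpha2\,\Phi_\varepsilon\Lambda(t).
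$$

Now let $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. For large $R$, the equation for $v$ gives
$$
\int v(t,x)\chi_R\,dx-\int g\chi_R\,dx=\tfrac12\int_0^t\!\!\int v\chi_R''\,dx\,ds-\tfrac\alpha2\int_0^ta(s)\,ds .
$$
The double integral is $O(R^{-2})$, because $v(s,\cdot)\ge0$ has mass at most $1$. Letting $R\to\infty$ proves the second formula. $\square$

**Proof of uniqueness in (a).** Let $(u,\Lambda)$ solve (1). Define $v$ on $\Gamma$ by
$$v(t,x)=\int_{\Lambda(t)}^x k(x-y)\,u(t,y)\,dy .$$
Then $v$ is admissible, vanishes on the curve, and satisfies $v(0,\cdot)=g$ and $Dv=u$.

By (6), the distribution $\omega=\mathcal Hv+\frac\alpha2\Lambda'\delta_\Lambda$ satisfies $D\omega=0$, that is, $\partial_x(e^{\alpha x/\varepsilon}\omega)=0$. Since $\omega$ vanishes to the left of the curve, $\omega=0$.

Lemma 2 with $a=\Lambda'$ gives $\Lambda=\Phi_\varepsilon\Lambda$, so $\Lambda=\Lambda_\varepsilon$. The first formula in (7) then determines $v$, and hence $u=Dv$. $\square$

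## 5. Existence

Let $\Lambda=\Lambda_\varepsilon$ and $b=\Lambda'$. By Lemma 1, $0\le b\le K$ almost everywhere. Since $g=(k*f)*\rho_\varepsilon$, the function $g$ vanishes near $0$ and belongs to every $H^j$.

**Step 1: a solution of (6).** There is $q\in\mathcal W$ solving the linear Dirichlet problem
$$
q_t-\tfrac12q_{xx}=b\,q_x,\qquad q(\cdot,0)=0,\qquad q(0,\cdot)=g. \tag{8}
$$
Indeed, let $z^0$ be given by (F4) with $(w,\phi)=(g,0)$, and $z^{n+1}$ with $(w,\phi)=(0,bz^n_x)$. By (3) and induction,
$$\|z_x^n(t)\|^2\le\|g'\|^2\,(2K^2t)^n/n!\,.$$
By (3) again, $q=\sum_nz^n$ converges in $\mathcal W$, and it solves (8).

The function $v(t,x)=q(t,x-\Lambda(t))$ is admissible, solves the heat equation inside $\Gamma$, and vanishes on the curve. By (5), $\mathcal Hv=-\frac12q_x(\cdot,0)\,\delta_\Lambda$. Lemma 2 gives
$$\frac1\alpha\int_0^tq_x(s,0)\,ds=\Phi_\varepsilon\Lambda(t)=\Lambda(t).$$
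Therefore
$$
q_x(t,0)=\alpha\,b(t)\quad\text{for almost every }t. \tag{9}
$$
Thus $\mathcal Hv=-\frac\alpha2\Lambda'\delta_\Lambda$, and $u:=Dv$ satisfies (6). Since $v$ vanishes on the curve, $u$ is a function. It is given by
$$u(t,x+\Lambda(t))=p(t,x),\qquad p:=q+\tfrac\varepsilon\alpha\, q_x,$$
and $p(0,\cdot)=Dg=f_\varepsilon$. Only the regularity of $p$ remains to be checked.

**Step 2: $q_t\in\mathcal W$.** For $-1\le t<0$, set $q=g+\frac t2g''$ and $b=0$. The two definitions of $q$ agree at $t=0$, so $q$ belongs to the analogue of $\mathcal W$ on $t\ge-1$. There it vanishes at $x=0$, satisfies (9), and solves
$$q_t-\tfrac12q_{xx}=b\,q_x-\tfrac14\min(t,0)\,g''''.$$

For $0<h<1$, let $z(t,x)=\big(q(t+h,x)-q(t,x)\big)/h$. Then $z(\cdot,0)=0$ and $z(-1,\cdot)=\frac12g''$. By (9), the corresponding difference quotient of $b$ is $z_x(t,0)/\alpha$. Hence
$$
z_t-\tfrac12z_{xx}=b(t+h)\,z_x+\tfrac1\alpha\,z_x(t,0)\,q_x-\tfrac14\gamma_h(t)\,g'''',
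$$
where $0\le\gamma_h\le1$.

Fix $T>0$. By (F3), $\|q_x(t)\|$ is bounded on $[-1,T]$, and $|z_x(t,0)|^2\le2\|z_x\|\|z_{xx}\|$. So, almost everywhere on $[-1,T]$,
$$
\|z_t-\tfrac12z_{xx}\|^2\le C\big(1+\|z_x\|^2+\|z_x\|\|z_{xx}\|\big)\le\tfrac18\|z_{xx}\|^2+C'\big(1+\|z_x\|^2\big),
$$
with $C,C'$ independent of $h$. By (3) and Gronwall's lemma,
$$\sup_{-1\le t\le T}\|z_x\|^2+\int_{-1}^T\big(\|z_t\|^2+\|z_{xx}\|^2\big)\,dt$$
is bounded uniformly in $h$. As $h\downarrow0$, $z\to q_t$ in $L^2((-1,T)\times(0,\infty))$. It follows that $q_t\in\mathcal W$.

**Step 3: conclusion.** Write $C(H^j)$ for $C([0,\infty);H^j)$. Since $q$ and $q_t$ both lie in $\mathcal W$, we have $q\in C(H^2)$, and $q_t\in C(H^1)$ by (F3). By (9), $b$ has a continuous version, so $\Lambda\in C^1$. Equation (8) then gives
$$q_{xx}=2(q_t-bq_x)\in C(H^1).$$
Consequently $p\in C(H^2)$ and $p_t\in C(L^2)$. In particular, $p\in\mathcal W$, and $p,p_x$ are continuous on $[0,\infty)^2$.

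By (6) and (F2), $u$ is a smooth solution of the heat equation inside $\Gamma$. As shown in §4, equation (6) is then equivalent to the two boundary conditions in (1). They hold for almost every $t$, and by continuity for every $t$.

So $(u,\Lambda_\varepsilon)$ is a classical solution of (1), and Lemma 1 gives the bound on $\Lambda_\varepsilon'$. This proves (a) and completes the proof of the theorem. $\blacksquare$

## 6. Two remarks

**The uniqueness class.** The uniqueness proof used only that $\Lambda$ is locally Lipschitz with $\Lambda(0)=0$, and that $u$ is admissible, starts from $f_\varepsilon$ and satisfies (6). It therefore also covers bounded classical solutions, with no integrability assumption. For these, (5) follows by integrating by parts over $\{x>\Lambda(t)+h\}$ and letting $h\downarrow0$.

**The order $\varepsilon$ is optimal.** Take $f=m\mathbf 1_{[0,1/m]}$ with $0<m<\alpha/2$, and write $M=M_t(\Lambda_0)$. Since $\Lambda_\varepsilon\le\Lambda_0$,
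$$\Lambda_0(t)-\Lambda_\varepsilon(t)\ge\tfrac2\alpha\,\mathbb E\big[F(M)-F(M-\varepsilon Y)\big].$$
Fatou's lemma gives
$$\liminf_{\varepsilon\downarrow0}\frac{\Lambda_0(t)-\Lambda_\varepsilon(t)}{\varepsilon}\ge\theta\,\mathbb EY\;\mathbb P(0<M<1/m).$$
The last probability tends to $1$ as $t\downarrow0$. So the bound in (c) is sharp up to the factor $1/(1-\theta)$.
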